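\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{hyperref}
\usepackage[margin=1.0in]{geometry}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\numberwithin{prop}{section}
\theoremstyle{definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ft}{\mathfrak t}
\renewcommand{\bar}[1]{\overline{#1}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Rc}{Rc}

\begin{document}

\title[Topology of BHE threefolds, one prime at a time]{Topology of Bismut-Hermitian-Einstein threefolds, one prime at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Streets \cite{S} that a simply connected quasiregular Bismut-Hermitian-Einstein (BHE) threefold, whose orbifold divisors are rational and have coprime stabilizers where they meet, is a connected sum of copies of $S^2\times S^4$ and $S^3\times S^3$. Localizing at a prime, we rule out torsion in the second homology using Poincar\'e duality on the orbit space. This needs no spectral sequence and no cyclicity of stabilizers, and it weakens the coprimality hypothesis. The same argument replaces the use of Koll\'ar's torsion formula \cite{K} for threefolds with infinite fundamental group.
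\end{abstract}

\maketitle

\section{Introduction}

A Hermitian metric is called Bismut-Hermitian-Einstein (BHE) if it is pluriclosed and its Bismut Ricci form vanishes. These metrics are fixed points of pluriclosed flow, and are examples of generalized Ricci solitons (GRS) \cite{JFS}. In complex dimension three their geometry was reduced to an equation on K\"ahler surfaces in \cite{ABLS}, and the list of examples is growing (e.g. \cite{ALL,ALLR,PR}). Streets \cite{S} recently proved four classification theorems for the topology of such spaces. Our main purpose is to give a short proof of the last and hardest of them, \cite[Theorem 1.4]{S}.

A compact non-K\"ahler BHE threefold $M$ carries canonical commuting Killing fields $V, JV$ of constant length. One calls $M$ \emph{quasiregular} if they generate a locally free action of a two-torus, and \emph{regular} if this action is free. The orbit space $B$ is then a K\"ahler orbifold. We write $D_i$ for its orbifold divisors and $m_i$ for the order of the generic stabilizer along $D_i$. For a prime $p$ we set
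\[
\Delta_p:=\bigcup_{p\,\mid\, m_i} D_i\subset B.
\]

\begin{thm}\label{t:main}
Suppose $(M^6,g,J)$ is a compact, simply connected, non-K\"ahler quasiregular BHE manifold with $b_1(\Delta_p)=0$ for every prime $p$. Then there is a diffeomorphism
\[
M\cong \#^{r-1}(S^2\times S^4)\ \#^r (S^3\times S^3),\qquad r=b_2(M)+1.
\]
In particular this holds if every $D_i$ has genus zero and $\gcd(m_i,m_j)=1$ whenever two distinct divisors $D_i,D_j$ meet.
\end{thm}

\noindent The last sentence is \cite[Theorem 1.4]{S}. By Wall's classification \cite{W}, the real task is to show that $H_2(M)$ has no torsion. For circle actions on five-manifolds, Koll\'ar computed this torsion with the Leray spectral sequence \cite[Proposition 28]{K}. The proof in \cite{S} extends his formula. It first shows that all stabilizers are cyclic, then sets up a spectral sequence for the Borel construction, and controls its terms and differentials by a separate study of $B$ with its singular points removed.

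We replace these steps by one observation. Fix $p$, and let $U\subset B$ be the set of orbits whose stabilizer has order prime to $p$. With coefficients in $\Z_{(p)}$, the action over $U$ behaves like a free action and $U$ behaves like a manifold. Poincar\'e duality then turns the hypothesis $b_1(\Delta_p)=0$ into the injectivity of $H_2(U;\Z_{(p)})\to H_2(B;\Q)$. Every $p$-torsion class of $M$ is carried by the preimage of $U$, and a diagram chase shows that it vanishes. The proof of Theorem \ref{t:main} occupies \S\ref{s:torus} and \S\ref{s:main}.

The argument works for a torus of any rank, so it also supplies the topological input for the other two theorems on threefolds in \cite{S}. For completeness we derive these in \S\ref{s:rest}, together with the classification of low-dimensional solitons which they use.

\begin{thm}[{\cite[Theorem 1.1]{S}}]\label{t:GRS}
A compact GRS with $H\neq0$ is diffeomorphic to a spherical space form in dimension three, and to a finite quotient of $S^3\times S^1$ in dimension four.
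\end{thm}

\begin{thm}[{cf. \cite[Theorems 1.2, 1.3]{S}}]\label{t:rest}
A compact non-K\"ahler quasiregular BHE threefold $M$ has a finite cover $N\times T^k$ with $\pi_1(N)=0$ and $k\in\{0,1,3\}$. If $k=3$ then $N\cong S^3$. If $k=1$, the cover can be chosen so that the torus acts as the product of a circle action on $N$ and the rotation of $T^1$. Furthermore:
\begin{enumerate}
\item If $k=1$ and the orbifold divisors of $N/S^1$ have genus zero, then $N\cong\#^r(S^2\times S^3)$ with $r\geq1$.
\item If $k=1$ and $M$ is regular, then $N\cong\#^9(S^2\times S^3)$.
\item If $k=0$ and $M$ is regular, then $N\cong\#^{r-1}(S^2\times S^4)\,\#^r(S^3\times S^3)$ with $1\leq r\leq8$.
\end{enumerate}
\end{thm}

\noindent The proof of Theorem \ref{t:GRS} is that of \cite{S}, slightly rearranged. The proof of Theorem \ref{t:rest} follows the outline of \cite{S}, but uses neither Koll\'ar's formula, nor the classification of Bismut-flat manifolds, nor the classification of complex surfaces.

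\begin{rmk}
\begin{enumerate}
\item Theorem \ref{t:main} allows rational divisors with $p\mid m_i$ to meet, provided they form no cycle. The stabilizers at such intersections are not cyclic. On the other hand we prove only the vanishing of torsion, which is all the classification needs, whereas \cite[Proposition 4.12]{S} also computes it for divisors of positive genus.
\item The use of the Borel construction through Lemma \ref{l:borel}, and the final appeal to the theorems of Wall and Smale, are taken from \cite{S}. Lemma \ref{l:local} is standard, and extends Satake's duality theorem \cite{Sa} (cf. \cite{Y} for integer coefficients). Isolating the isotropy of order divisible by $p$ is a familiar device in transformation groups \cite{Br}, as is the use of equivariant cohomology to show that characteristic numbers vanish \cite{AB}. Our contribution is the way these are combined in Proposition \ref{p:torsion}.
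\item In \cite[Theorem 1.3]{S} the genus hypothesis is stated for $M$, and the proof applies it to the cover $N\times T^1$. Since the genus of a divisor could a priori increase in an orbifold cover, in Theorem \ref{t:rest}(1) we impose it on the cover and claim no more. This issue does not arise in Theorem \ref{t:main}.
\end{enumerate}
\end{rmk}

\section{Topology of locally free torus actions}\label{s:torus}

In this section $M$ is a closed simply connected manifold of dimension $\ell+4$. A torus $T=T^\ell$ acts on $M$ smoothly, effectively and locally freely, preserving a complex structure on the normal bundle $TM/\ft$ of the orbits. We denote the quotient map by $\pi:M\to B$. Coefficients are integral unless indicated, and $\Z_{(p)}$ is the ring of fractions with denominator prime to $p$.

\subsection{Stabilizers}\label{ss:stab}

By the slice theorem, an orbit with stabilizer $\Gamma$ has a neighborhood $T\times_\Gamma\C^2$, where the finite abelian group $\Gamma$ acts faithfully by diagonal unitary matrices. A point of $\C^2$ off the coordinate axes has trivial stabilizer. Hence the nonfree locus consists of finitely many isolated orbits and finitely many closed connected submanifolds $Y_i$ of codimension two, any two of which meet in finitely many orbits. Each $Y_i$ has complex normal bundle, so is orientable. The orbifold divisors are the closed surfaces $D_i=\pi(Y_i)$.

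For a prime $p$, let $F_p\subset M$ be the set of points whose stabilizer has order divisible by $p$, and let $S_p=\pi(F_p)$. The local model shows that $F_p$ is the union of the $Y_i$ with $p\mid m_i$ and finitely many further orbits. Thus $S_p$ is the disjoint union of $\Delta_p$ and a finite set, and
\begin{equation}\label{e:b1}
b_1(S_p)=b_1(\Delta_p).
\end{equation}
Finally, since the orbits are connected, $\pi_1(M)\to\pi_1(B)$ is surjective \cite[Corollary II.6.3]{Br}. So $B$ is simply connected.

\subsection{Topological lemmas}

Let $\bar B=ET\times_TM$ be the Borel construction. It is a bundle over $BT$ with fiber $M$, and $\pi$ factors as $M\to\bar B\to B$. For $U\subset B$ we write $\bar U$ for its preimage in $\bar B$.

\begin{lemma}\label{l:borel}
The map $H_2(M)\to H_2(\bar B)$ is injective.
\end{lemma}

\begin{proof}
We have $\pi_1(BT)=\pi_3(BT)=0$. By the homotopy sequence of $M\to\bar B\to BT$, the space $\bar B$ is simply connected and $\pi_2(M)\to\pi_2(\bar B)$ is injective. Now apply the Hurewicz theorem.
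\end{proof}

\begin{lemma}\label{l:local}
Let $(R,S)$ be either $(\Z_{(p)},S_p)$ or $(\Q,\emptyset)$, and let $U=B\setminus S$. Then
\begin{enumerate}
\item the projection induces an isomorphism $H_*(\bar U;R)\cong H_*(U;R)$,
\item cap product with the fundamental class is an isomorphism $H^2(B,S;R)\cong H_2(U;R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every stabilizer $\Gamma$ over $U$ has order invertible in $R$, and preserves the orientation of $S^3\subset\C^2$. The transfer therefore gives
\[
H_*(B\Gamma;R)\cong H_*(\mathrm{pt};R),\qquad H_*(S^3/\Gamma;R)\cong H_*(S^3;R).
\]
Decompose $\pi^{-1}(U)$ into equivariant cells $T/\Gamma\times D^j$ \cite{I}. On such a cell, $\bar U\to U$ is the projection $B\Gamma\times(D^j,S^{j-1})\to(D^j,S^{j-1})$, which is an $R$-homology isomorphism by the first identity. Item (1) follows by induction over skeleta and the five lemma.

Since $U$ is locally a cone on $S^3/\Gamma$, the second identity says that $U$ is an $R$-homology four-manifold. It is oriented by the transverse complex structure. Item (2) is then Poincar\'e duality \cite[\S V.9]{Br2} for $H^2_c(U;R)=H^2(B,S;R)$.
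\end{proof}

\subsection{Vanishing of torsion}

\begin{prop}\label{p:torsion}
If $b_1(\Delta_p)=0$, then $H_2(M)$ has no $p$-torsion.
\end{prop}

\begin{proof}
Write $R=\Z_{(p)}$, $F=F_p$, $S=S_p$ and $U=B\setminus S$. We must show that $H_2(M;R)$ is torsion-free. Consider the commutative diagram of natural maps
\[
\begin{CD}
H_2(M\setminus F;R) @>>> H_2(\bar U;R) @>{\cong}>> H_2(U;R)\\
@V{i}VV @VVV @VV{j}V\\
H_2(M;R) @>{\iota}>> H_2(\bar B;R) @>>> H_2(B;\Q).
\end{CD}
\]
The marked isomorphism is Lemma \ref{l:local}(1), and $\iota$ is injective by Lemma \ref{l:borel}.

We first claim that $j$ is injective. Lemma \ref{l:local}(2), applied over $R$ and over $\Q$, identifies $j$ with the composition
\[
H^2(B,S;R)\longrightarrow H^2(B;R)\longrightarrow H^2(B;\Q).
\]
The first arrow is injective because $H^1(S;R)=0$ by \eqref{e:b1}. The second is injective by the universal coefficient theorem, because $H_1(B)=0$.

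We next claim that every torsion class lies in the image of $i$. Let $O\subset F$ be the finite union of the isolated orbits of $F$ and the orbits along which two of its submanifolds $Y_a$ meet. Since $\dim O\leq\ell$, duality in $M$ gives
\[
H_2(M,M\setminus F;R)\cong H^{\ell+2}(F;R)\cong H_c^{\ell+2}(F\setminus O;R).
\]
This module is free, as $F\setminus O$ is an orientable $(\ell+2)$-manifold. The claim follows from the exact sequence of the pair $(M,M\setminus F)$.

Now let $z\in H_2(M;R)$ be torsion, and write $z=i(w)$. The image of $z$ in $H_2(B;\Q)$ is zero. Since $j$ is injective, $w$ maps to zero in $H_2(U;R)$, hence in $H_2(\bar U;R)$. Thus $\iota(z)=0$, and so $z=0$.
\end{proof}

\section{Diffeomorphism classification of BHE threefolds}\label{s:main}

\subsection{Background}\label{ss:background}

We need only two facts about a compact non-K\"ahler quasiregular BHE threefold $M$. First, the torus acts effectively and preserves the transverse complex structure \cite[Theorem 1.1]{ABLS}, so that \S\ref{s:torus} applies with $\ell=2$ when $\pi_1(M)=0$. Second, the Bismut Ricci form represents $2\pi c_1(M)$, so $c_1(M)$ is a torsion class. If $H_1(M)$ is torsion-free then so is $H^2(M)$. In that case $c_1(M)=0$, and $M$ is spin.

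We also use Wall's theorem \cite[Theorem 5]{W}: a closed simply connected spin six-manifold with torsion-free homology is determined up to diffeomorphism by $b_3$ and the group $H^2$ together with the forms $(a,b,c)\mapsto\langle abc,[M]\rangle$ and $a\mapsto\langle p_1a,[M]\rangle$.

\subsection{Main proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
As noted above, $M$ is spin. By Proposition \ref{p:torsion}, $H_2(M)$ is free, say of rank $r-1$. Poincar\'e duality and the universal coefficient theorem give $\Tor H_3(M)\cong\Tor H_2(M)=0$, $H_4(M)\cong\Z^{r-1}$ and $H_5(M)=0$. So $H_*(M)$ is torsion-free. Since $V$ has no zeros, $0=\chi(M)=2r-b_3(M)$.

By Lemma \ref{l:borel}, every class in $H^2(M;\Q)$ extends to $\bar B$. So does $p_1(M)$, since $TM$ extends to the bundle $ET\times_TTM$. But $H^6(\bar B;\Q)\cong H^6(B;\Q)=0$ by Lemma \ref{l:local}(1), as $\dim B=4$. Hence $abc=0$ and $p_1a=0$ for all $a,b,c\in H^2(M)$. The manifold $\#^{r-1}(S^2\times S^4)\,\#^r(S^3\times S^3)$ has the same invariants, so it is diffeomorphic to $M$ by Wall's theorem.

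For the last assertion, coprimality says that the divisors with $p\mid m_i$ are pairwise disjoint. If they have genus zero, then $\Delta_p$ is a disjoint union of two-spheres, and $b_1(\Delta_p)=0$.
\end{proof}

\section{The remaining classification results}\label{s:rest}

\subsection{Splitting and low-dimensional solitons}

A GRS is a triple $(g,H,f)$, with $H$ a closed three-form, such that
\[
\Rc+\nabla^2f=\tfrac14H^2,\qquad d^*(e^{-f}H)=0,
\]
where $H^2(X,X)=|i_XH|^2$. A compact non-K\"ahler BHE manifold is a GRS with $H\neq0$ \cite[Proposition 2.6]{JFS}. We use the splitting theorem for Bakry-\'Emery Ricci curvature \cite[\S6]{WW}: if $M$ is compact and $\Rc+\nabla^2f\geq0$, then the universal cover is isometric to $N\times\R^k$ with $N$ compact and $f$ pulled back from $N$, and a finite cover of $M$ is diffeomorphic to $N\times T^k$.

\begin{lemma}[{cf. \cite[\S2]{S}}]\label{l:split}
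For a compact GRS with $H\neq0$ one has $b_3(N)\geq1$. Consequently either $N\cong S^3$ or $\dim N\geq5$.
\end{lemma}

\begin{proof}
If $Z$ is a constant vector field on $\R^k$, the first soliton equation gives $i_ZH=0$, and then $L_ZH=0$ because $dH=0$. So $H$ is pulled back from $N$. If $H=db$ on $N$, then
\[
\int_N|H|^2e^{-f}=\int_N\langle b,d^*(e^{-f}H)\rangle=0,
\]
a contradiction. Thus $b_3(N)\geq1$. As $N$ is simply connected, duality excludes $\dim N=4$, and the Poincar\'e conjecture \cite{MT} gives $N\cong S^3$ if $\dim N=3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:GRS}]
Lemma \ref{l:split} forces $N\cong S^3$. In dimension three $\pi_1(M)$ is therefore finite, so $M$ is a spherical space form by Perelman's theorem \cite{MT}. In dimension four $M$ is finitely covered by $S^3\times S^1$. Unwrapping the circle further makes this covering normal.
\end{proof}

\subsection{Quasiregular case}

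We recall the transverse geometry of a quasiregular BHE threefold from \cite[Theorem 1.1]{ABLS} (cf. \cite[\S2.1]{ALL}). The orbifold $B$ has a K\"ahler form $\omega$ of positive scalar curvature, with Ricci form $\rho$. In the basis $V,JV$, the orbifold bundle $M\to B$ has a connection with curvature $(\alpha,-\rho)$, where $\alpha$ is a closed primitive $(1,1)$-form and
\begin{equation}\label{e:anomaly}
\int_B\left(\alpha\wedge\alpha+\rho\wedge\rho\right)=0.
\end{equation}
Both regularity and quasiregularity pass to finite covers. Indeed $V$ and $JV$ lift, and their period lattice acts by deck transformations, each of which is either trivial or has no fixed point.

\begin{lemma}\label{l:product}
If $k=1$, then a finite cover of $M$ is equivariantly diffeomorphic to $N\times T_1$. Here $T_0\times T_1$ is a splitting of the torus into circles, and $N$ is a simply connected $T_0$-manifold as in \S\ref{s:torus}.
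\end{lemma}

\begin{proof}
Pass to a finite cover with $\pi_1(M)=\Z$, and let $T$ be its torus. The space $H^1(B;\R)$ injects into $H^1(M;\R)=\R$, and has even dimension since $B$ is K\"ahler. So it vanishes.

Let $\xi$ be the harmonic form representing a generator of $H^1(M)$. It is $T$-invariant, so $\xi(X)$ is constant for $X\in\ft$. These constants are not all zero, since otherwise $\xi$ would descend to $B$. Integrating $\xi$ thus gives a map $\phi:M\to\R/\Z$ with $\phi(tx)=\phi(x)+\lambda(t)$ for a nontrivial character $\lambda$ of $T$. Hence $\phi$ is a fiber bundle. It is an isomorphism on $\pi_1$, so its fiber $N$ is connected and simply connected.

Let $T_0$ be the identity component of $\ker\lambda$ and let $T_1$ be a complementary circle. Then $(x,t)\mapsto tx$ is an equivariant finite covering $N\times T_1\to M$. The action of $T_0$ on $N$ is effective and locally free, and $TN/\ft_0\cong(TM/\ft)|_N$ has an invariant complex structure.
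\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rest}, first assertions and item (1)]
By Lemma \ref{l:split}, $k\in\{0,1,3\}$, and $N\cong S^3$ when $k=3$. For $k=1$ we take the cover of Lemma \ref{l:product}. Its factor $N$ is homotopy equivalent to the universal cover of $M$, so $b_3(N)\geq1$ by Lemma \ref{l:split}. It is spin by \S\ref{ss:background}.

A circle has only one subgroup of order $p$. The $Y_i$ with $p\mid m_i$ are components of its fixed set, and so are pairwise disjoint. If the divisors have genus zero it follows that $b_1(\Delta_p)=0$ for all $p$, and Proposition \ref{p:torsion} gives $H_2(N)\cong\Z^r$, with $r=b_3(N)\geq1$. By Smale's theorem \cite{Sm}, a closed simply connected spin five-manifold is determined up to diffeomorphism by $H_2$. Hence $N\cong\#^r(S^2\times S^3)$.
\end{proof}

\subsection{Regular case}

\begin{proof}[Proof of Theorem \ref{t:rest}, items (2) and (3)]
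Replace $M$ by its cover $N\times T^k$, where $k\leq1$. Then $N$ is a principal $T^{2-k}$-bundle over a smooth simply connected K\"ahler surface $B$. There are no orbifold divisors, so by Theorem \ref{t:main} and item (1) it remains only to find $b_2(N)$.

Since $[\rho]\cdot[\omega]>0$, the surface $B$ has no nonzero holomorphic two-forms, and Noether's formula reads $b_2(B)=10-c_1(B)^2$. The homotopy sequence of $N\to B$ then gives
\[
b_2(N)=b_2(B)-(2-k)=8+k-c_1(B)^2.
\]
The form $\alpha$ is anti-self-dual and harmonic, so \eqref{e:anomaly} shows that $c_1(B)^2\geq0$, with equality exactly when $[\alpha]=0$. On the other hand, as $b_1(B)=0$, the number $k=b_1(M)$ is the dimension of the space of linear relations between $[\alpha]$ and $[\rho]$. Because $[\alpha]\cdot[\omega]=0<[\rho]\cdot[\omega]$, a nontrivial relation exists exactly when $[\alpha]=0$. Thus $k=1$ gives $c_1(B)^2=0$ and $b_2(N)=9$, while $k=0$ gives $c_1(B)^2\geq1$ and $1\leq r=b_2(N)+1\leq8$.
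\end{proof}

\end{document}
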